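# Invariant measures for the open KPZ equation: a proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Barraquand–Le Doussal formula for the invariant measure of the open KPZ equation, for every interval length and all real boundary parameters. The formula was proved by Dunlap, Gu and Rosati using regularity structures, and again by Schmid and Yang using open ASEP. Our argument needs only the well-posedness and positivity of the stochastic heat equation. Since that equation is self-dual, it is enough to show that one logarithmic average has constant drift. The Cameron–Martin formula reduces this drift to the integral of an exact differential. The resulting martingale also proves that the invariant measure is unique.

## 1 Introduction

Let $L>0$ and $\mathsf u,\mathsf v\in\mathbb R$, and let $\mathrm dW$ be a space-time white noise on $[0,\infty)\times[0,L]$. The *open KPZ equation* is the formal problem

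$$
\mathrm dh_t=\tfrac12\big(\partial_x^2h_t+(\partial_xh_t)^2\big)\mathrm dt+\mathrm dW_t,\qquad \partial_xh_t(0)=\mathsf u,\qquad \partial_xh_t(L)=-\mathsf v. \tag{1.1}
$$

Its solution is defined as $h_t=\log Z_t$, where $Z$ is the mild solution of the stochastic heat equation

$$
\mathrm dZ_t=\tfrac12\partial_x^2Z_t\,\mathrm dt+Z_t\,\mathrm dW_t,\qquad \partial_xZ_t(0)=(\mathsf u-\tfrac12)Z_t(0),\qquad \partial_xZ_t(L)=-(\mathsf v-\tfrac12)Z_t(L). \tag{1.2}
$$

The slope $u_t=\partial_xh_t$ is, by definition, the solution of the *open stochastic Burgers equation*. We identify it with the continuous function $h_t-h_t(0)$, so that the law $\mu_{0,0}$ of spatial white noise corresponds to Wiener measure. A probability measure is *invariant* if, when $u_0$ is sampled from it independently of $W$, the law of $u_t$ does not depend on $t$.

Corwin and Knizel [CK] constructed invariant measures and computed their Laplace transforms for $\mathsf u+\mathsf v\ge0$. These transforms were inverted in [BKWW, BLD], and uniqueness was established in [KM, P2]. Barraquand and Le Doussal [BLD] conjectured that, for all parameters, the invariant measure has the following density with respect to $\mu_{0,0}$:

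$$
\mathcal Y_{\mathsf u,\mathsf v}(u)=\mathfrak Z^{-1}\,\mathrm E_B\bigg[e^{-\mathsf u(h(0)-B(0))-\mathsf v(h(L)-B(L))}\Big(\int_0^Le^{-(h(x)-B(x))}\,\mathrm dx\Big)^{-\mathsf u-\mathsf v}\bigg]. \tag{1.3}
$$

In this formula $\partial_xh=u$, the average is over a standard Brownian motion $B$, and $\mathfrak Z$ normalizes the total mass to one.

We know of two proofs of the full conjecture. Dunlap, Gu and Rosati [DGR] start from the case $\mathsf u=\mathsf v=0$ treated in [GPS], make a singular change of measure, and control a boundary layer with regularity structures. The shorter proof of Schmid and Yang [SY] starts from Bryc's two-layer formula for open ASEP and finds its scaling limit through a birth–death chain representation. It then invokes the convergence of open ASEP to (1.1) from [CS, P1]. Both papers quote uniqueness from [KM, P2].

The proof below has three ingredients:

1. the symmetry in law of the solution operator of (1.2) under transposition;
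2. the Cameron–Martin formula for a pair of Brownian motions;
3. Itô's formula for the logarithm of a real semimartingale.

It uses no discrete model, no theory of singular SPDEs, and no previously known invariant measure. The only result about (1.2) that we quote is Proposition 2.1, which is already needed to define $h_t$.

**Theorem 1.1.** *For all $L>0$ and $\mathsf u,\mathsf v\in\mathbb R$, the open stochastic Burgers equation has exactly one invariant probability measure $\mu_{\mathsf u,\mathsf v}$. This measure is absolutely continuous with respect to $\mu_{0,0}$, and $\mathrm d\mu_{\mathsf u,\mathsf v}/\mathrm d\mu_{0,0}=\mathcal Y_{\mathsf u,\mathsf v}$.*

### 1.1 Our method

#### 1.1.1 A toy example

Let $A$ be a random square matrix with entries in $[1,2]$ that has the same law as its transpose. Let $z$ be an independent random probability vector, and put $z'=Az/\langle Az,1\rangle$. We ask when $z'$ has the same law as $z$.

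For positive vectors $g$, set $\Phi_z(g)=\mathbb E\log\langle g,z\rangle$. This function determines the law of $z$, because its Taylor coefficients at $g=1$ give the moments of $z$. The symmetry of $A$ yields

$$
\mathbb E\,\Phi_z(Ag)=\mathbb E\log\langle g,Az\rangle=\Phi_{z'}(g)+\mathbb E\log\langle Az,1\rangle .
$$

Both $\Phi_z$ and $\Phi_{z'}$ vanish at $g=1$. Hence $z'$ has the law of $z$ exactly when $\mathbb E\,\Phi_z(Ag)-\Phi_z(g)$ does not depend on $g$. In this criterion the dynamics acts on the test vector $g$, and the candidate law never evolves.

#### 1.1.2 Key steps in the proof

We replace $A$ by the solution operator of (1.2), and $z$ by $e^H$, where $H$ has the law described by (1.3). The criterion becomes the statement that $\Phi(g)=\mathbf E\log\langle g,e^H\rangle$ has constant drift when $g$ evolves by (1.2). Formally, this drift is

$$
\frac12\,\mathbf E\bigg[\frac{\langle g'',e^H\rangle}{\langle g,e^H\rangle}-\frac{\langle g^2,e^{2H}\rangle}{\langle g,e^H\rangle^2}\bigg].
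$$

To compute it, let $P$ and $Q$ be the distribution functions of the probability densities proportional to $ge^H$ and $e^{B-H}$. Up to a term that does not involve $g$, the drift turns out to be $\frac12\mathbf E\int_0^L\mathrm dG(P,Q)$ for an explicit cubic polynomial $G$. The curve $(P,Q)$ runs from $(0,0)$ to $(1,1)$ for every $g$, so the drift is constant.

### 1.2 Related work

Logarithmic averages such as $\Phi$ have been used in the opposite direction: once a stationary measure is given, they solve a Poisson equation. This is done by Benoist and Quint [BQ] for products of random matrices, and by Gu and Komorowski [GK, §5] for the periodic KPZ equation. Here we verify the equation first and deduce stationarity from it. The time-reversal symmetry in Lemma 2.3 is well known; see for instance [GK, §2].

The computation closest to our Section 4 is [DGR, Lemma 4.1]. There, Gaussian integration by parts in $B$ removes a Laplacian and produces a martingale built from the density (1.3). We also integrate by parts to remove a Laplacian, but we average over both $H$ and $B$ and apply the dynamics to a separate function $g$. No result of [DGR] is used.

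Gaussian integration by parts is also the basis of Gu and Quastel's proof that Brownian motion is invariant on the line [GQ]. Bona-Landry [BL] adapted that proof to the case $\mathsf u+\mathsf v=0$. For other approaches through discrete models, see [BCY, H].

### 1.3 Outline of the paper

Section 2 collects the properties of (1.2) that we need. Section 3 states two propositions and deduces Theorem 1.1. The propositions are proved in Sections 4 and 5.

### 1.4 Notation

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2([0,L])$, and $\|\cdot\|_\infty$ for the norm of $\mathcal C=C([0,L])$. The sets $\mathcal C_+$ and $\mathcal C_0$ consist of the functions in $\mathcal C$ that are strictly positive and that vanish at $0$, respectively. We put $\mathsf s=\mathsf u+\mathsf v$.

Expectation over $W$ is denoted by $\mathbb E$. On a separate probability space, with expectation $\mathrm E$, let $H$ and $B$ be independent standard Brownian motions on $[0,L]$ started at $0$. Define

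$$
Y=B-H,\qquad R=\mathfrak Z^{-1}e^{\mathsf vY(L)}\langle 1,e^Y\rangle^{-\mathsf s},\qquad \mathbf E[\,\cdot\,]=\mathrm E[R\,\cdot\,]. \tag{1.4}
$$

The variable $\|H\|_\infty+\|Y\|_\infty$ has all exponential moments under $\mathrm E$. Hence $0<\mathfrak Z<\infty$, and this variable also has all exponential moments under $\mathbf E$. By (1.3), the law of $\partial_xH$ under $\mathbf E$ is $\mathcal Y_{\mathsf u,\mathsf v}\,\mu_{0,0}$.

## 2 Equations and time reversal

### 2.1 Mild solutions

Let $\mathcal D$ be the set of $f\in C^2([0,L])$ such that $f'(0)=(\mathsf u-\frac12)f(0)$ and $f'(L)=(\frac12-\mathsf v)f(L)$. Integration by parts gives

$$
\langle f'',g\rangle=\langle f,g''\rangle\qquad\text{for }f,g\in\mathcal D. \tag{2.1}
$$

Let $K_t$ be the heat semigroup with these boundary conditions. For $t>0$, its kernel $K_t(x,y)$ is smooth, positive and symmetric. For $f\in\mathcal C$ and $t>0$ we have $K_tf\in\mathcal D$ and $\partial_tK_tf=\frac12(K_tf)''$. Moreover, $K_tf\to f$ uniformly as $t\downarrow0$.

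A mild solution of (1.2) with initial condition $f$ is an adapted process satisfying

$$
Z_t(x)=K_tf(x)+\int_0^t\big\langle K_{t-r}(x,\cdot)Z_r,\mathrm dW_r\big\rangle. \tag{2.2}
$$

**Proposition 2.1** ([CS, Prop. 2.7], [P1, Prop. 4.2]; see also [P2, §2]). *For $f\in\mathcal C_+$, equation (2.2) has a unique solution such that $\sup_{t\le T,\,x}\mathbb EZ_t(x)^2<\infty$ for all $T$. It is the $L^2$ limit of the Picard iterates. Almost surely, it is continuous and strictly positive on $[0,\infty)\times[0,L]$.*

These references normalize $L=1$, which plays no role in their proofs. We denote the solution by $S_tf$. By uniqueness, $S_t$ is additive and positively homogeneous on $\mathcal C_+$.

**Lemma 2.2.** *For $f,g\in\mathcal C_+$, almost surely $\|\log S_tf-\log S_tg\|_\infty\le\|\log f-\log g\|_\infty$ for all $t\geq 0$.*

*Proof.* If $c>\|\log f-\log g\|_\infty$, then $e^cf-g\in\mathcal C_+$, so $e^cS_tf-S_tg=S_t(e^cf-g)>0$. The same holds with $f$ and $g$ exchanged. Now let $c$ decrease to $\|\log f-\log g\|_\infty$. ∎

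By this lemma, we may extend $f\mapsto S_tf$ continuously from a countable dense subset of $\mathcal C_+$, and thus choose $S_tf$ jointly measurable in $(f,t,W)$. Solutions with random initial conditions independent of $W$ are then obtained by substitution.

### 2.2 Time reversal

**Lemma 2.3.** *Fix $t>0$. Let $\hat S_t$ be the solution operator driven by the image of the noise under the reflection $r\mapsto t-r$ of $[0,t]$. For $f,g\in\mathcal C_+$,*

$$
\langle S_tf,g\rangle=\langle f,\hat S_tg\rangle\qquad\text{almost surely.}
$$

*Proof.* Picard iteration writes $\langle S_tf,g\rangle$ as $\langle K_tf,g\rangle$ plus the sum, over $n\ge1$, of the multiple Wiener–Itô integrals of the kernels

$$
\mathbf 1_{\{0<t_1<\dots<t_n<t\}}\;K_{t_1}f(x_1)\,\Big(\prod_{i=1}^{n-1}K_{t_{i+1}-t_i}(x_i,x_{i+1})\Big)\,K_{t-t_n}g(x_n).
$$

Since $K$ is symmetric, the substitution $(t_i,x_i)\mapsto(t-t_{n+1-i},x_{n+1-i})$ exchanges $f$ and $g$ in this kernel. A multiple integral is unchanged when its variables are permuted, and also when the kernel and the noise are reflected together. Finally, $\langle K_tf,g\rangle=\langle f,K_tg\rangle$. The two chaos expansions therefore agree term by term. ∎

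## 3 Proof of the main theorem

For $g\in\mathcal C_+$, define

$$
\Phi(g)=\mathbf E\log\langle g,e^H\rangle,\qquad \pi(g)=\mathbf E\bigg[\frac{ge^H}{\langle g,e^H\rangle}\bigg].
$$

The map $\pi\colon\mathcal C_+\to L^2([0,L])$ is continuous by dominated convergence, and $\pi(cg)=\pi(g)$ for constants $c>0$. Also,

$$
|\Phi(f)-\Phi(g)|\le\|\log f-\log g\|_\infty. \tag{3.1}
$$

The first proposition concerns only the two Brownian motions in (1.4). It is the only place where the exact form of (1.3) matters.

**Proposition 3.1.** *There is a constant $\gamma=\gamma(\mathsf u,\mathsf v,L)$ such that, for every $g\in\mathcal D\cap\mathcal C_+$,*

$$
\mathbf E\bigg[\frac{\langle g'',e^H\rangle}{\langle g,e^H\rangle}-\frac{\|ge^H\|^2}{\langle g,e^H\rangle^2}\bigg]=2\gamma. \tag{3.2}
$$

The second follows from the first by Itô's formula.

**Proposition 3.2.** *For every $g\in\mathcal C_+$, almost surely for all $t\ge0$,*

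$$
\Phi(S_tg)=\Phi(g)+\gamma t+\int_0^t\langle\pi(S_rg),\mathrm dW_r\rangle. \tag{3.3}
$$

*Proof of Theorem 1.1.*

*Step 1. A bounded martingale.* Let $f,g\in\mathcal C_+$. By (3.3), the process $\Phi(S_tg)-\Phi(S_tf)$ is a continuous local martingale. By (3.1) and Lemma 2.2, its absolute value is at most $\|\log g-\log f\|_\infty$. It is therefore a bounded martingale. Its mean and its quadratic variation satisfy

$$
\mathbb E\big[\Phi(S_tg)-\Phi(S_tf)\big]=\Phi(g)-\Phi(f) \tag{3.4}
$$

and

$$
\mathbb E\int_0^\infty\|\pi(S_tg)-\pi(S_tf)\|^2\,\mathrm dt\le\|\log g-\log f\|_\infty^2. \tag{3.5}
$$

*Step 2. Invariance.* Sample $H$ under $\mathbf E$ and let $Z_t=S_te^H$. Put $\rho_t=Z_t/\langle Z_t,1\rangle$. For $g\in\mathcal C_+$, we have $|\log\langle\rho_t,g\rangle|\le\|\log g\|_\infty$. We apply Lemma 2.3 to both $\langle Z_t,g\rangle$ and $\langle Z_t,1\rangle$, and use that the reflected noise is again a white noise. With Fubini's theorem and (3.4), this gives

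$$
\mathbf E\,\mathbb E\log\langle\rho_t,g\rangle=\mathbf E\,\mathbb E\log\frac{\langle e^H,S_tg\rangle}{\langle e^H,S_t1\rangle}=\mathbb E\big[\Phi(S_tg)-\Phi(S_t1)\big]=\Phi(g)-\Phi(1).
$$

The right side does not depend on $t$. Take $g=1+\theta f$, where $f\in\mathcal C$ and $|\theta|\,\|f\|_\infty<1$. The left side becomes

$$
\sum_{n\ge1}\frac{(-1)^{n-1}\theta^n}{n}\,\mathbf E\,\mathbb E\big[\langle\rho_t,f\rangle^n\big].
$$

So no moment of the bounded variable $\langle\rho_t,f\rangle$ depends on $t$, and hence neither does $\mathbf E\,\mathbb E\,e^{i\langle\rho_t,f\rangle}$. The functionals $\langle\cdot,f\rangle$, $f\in\mathcal C$, form a vector space that generates the Borel $\sigma$-algebra of $\mathcal C$. Thus the law of $\rho_t$ does not depend on $t$.

Since $h_t-h_t(0)=\log\rho_t-\log\rho_t(0)$, the measure $\mathcal Y_{\mathsf u,\mathsf v}\,\mu_{0,0}$ is invariant.

*Step 3. Uniqueness.* Define the continuous map $\Pi\colon\mathcal C_0\to L^2([0,L])$ by $\Pi(k)=\pi(e^k)$. We claim that it is injective. If $k_1\ne k_2$ in $\mathcal C_0$, then the probability densities $p_i=e^{k_i+H}/\langle e^{k_i},e^H\rangle$ are distinct, and $\log p_1-\log p_2$ differs from $k_1-k_2$ by a constant. Therefore

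$$
\langle\Pi(k_1)-\Pi(k_2),k_1-k_2\rangle=\mathbf E\langle p_1-p_2,\log p_1-\log p_2\rangle>0,
$$

which proves the claim.

Now let $\nu_1,\nu_2$ be invariant probability measures on $\mathcal C_0$. Sample $(k_1,k_2)$ from $\nu_1\otimes\nu_2$, independently of $W$, and put $\pi^i_t=\pi(S_te^{k_i})$. For each $t$, the law of $\pi_t^i$ is the image measure $\Pi_*\nu_i$. By (3.5), applied conditionally on $(k_1,k_2)$, the integral $\int_0^\infty\|\pi_t^1-\pi_t^2\|^2\,\mathrm dt$ is almost surely finite. For any bounded Lipschitz function $\psi$ on $L^2([0,L])$, the Cauchy–Schwarz inequality then gives

$$
\lim_{T\to\infty}\frac1T\int_0^T\big(\psi(\pi^1_t)-\psi(\pi^2_t)\big)\,\mathrm dt=0\qquad\text{almost surely.}
$$

Taking expectations and using bounded convergence, we obtain $\Pi_*\nu_1=\Pi_*\nu_2$.

If $A\subset\mathcal C_0$ is compact, then $\Pi(A)$ is compact and $\Pi^{-1}(\Pi(A))=A$, so $\nu_1(A)=\nu_2(A)$. By inner regularity, $\nu_1=\nu_2$. ∎

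## 4 Analysis in space: the Cameron–Martin formula

In this section we prove Proposition 3.1. Fix $g\in\mathcal D\cap\mathcal C_+$, and put $I=\langle g,e^H\rangle$ and $J=\langle1,e^Y\rangle$. Define the random functions

$$
z=\frac{e^H}{I},\qquad p=gz,\qquad q=\frac{e^Y}{J},\qquad P(x)=\int_0^xp,\qquad Q(x)=\int_0^xq,\qquad a=\mathsf u-\mathsf sQ.
$$

The last three have deterministic boundary values:

$$
(P,Q,a)(0)=(0,0,\mathsf u),\qquad (P,Q,a)(L)=(1,1,-\mathsf v). \tag{4.1}
$$

We suppress the argument $x$ below. For a polynomial $F=F(P,Q)$, the symbols $F_P$ and $F_Q$ denote partial derivatives, and $a$ is always regarded as the polynomial $\mathsf u-\mathsf sQ$.

**Lemma 4.1.** *For every polynomial $F=F(P,Q)$, the functions $\mathbf E[zF]$ and $\mathbf E[qF]$ belong to $C^1([0,L])$, and*

$$
\partial_x\mathbf E[zF]=\mathbf E\Big[z\Big\{(P+a-\tfrac12)F+\big(p-P(1-P)\big)F_P+\big(q+Q(1-Q)\big)F_Q\Big\}\Big], \tag{4.2}
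$$

$$
\partial_x\mathbf E[qF]=\mathbf E\Big[q\Big\{(2Q-2a-1)F+\big(p+P(1-P)\big)F_P+\big(q-2Q(1-Q)\big)F_Q\Big\}\Big]. \tag{4.3}
$$

*Proof.* Both expectations have the form $\mathrm E[e^{X(x)}RN^{-1}F]$. We treat them together by setting

$$
(X,N,c,\alpha,\beta)=\begin{cases}(H,\,I,\,\tfrac12,\,1,\,-1)&\text{for (4.2),}\\ (Y,\,J,\,1,\,-1,\,2)&\text{for (4.3).}\end{cases}
$$

Let $\ell_x(y)=\min(x,y)$. In both cases, $X(x)$ has variance $2cx$, and its covariances with $H(y)$ and $Y(y)$ are $\alpha\ell_x(y)$ and $\beta\ell_x(y)$. For a functional $\Psi$ of $(H,Y)$, the Cameron–Martin formula states that

$$
\mathrm E\big[e^{X(x)}\Psi\big]=e^{cx}\,\mathrm E\big[\tilde\Psi\big],\qquad\text{where }\tilde\Psi=\Psi(H+\alpha\ell_x,\,Y+\beta\ell_x), \tag{4.4}
$$

whenever either side converges absolutely. The expectation to be differentiated is thus

$$
e^{cx}\,\mathrm E\big[\tilde R\,\tilde N^{-1}F(\tilde P,\tilde Q)\big]. \tag{4.5}
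$$

Here $\tilde P$ and $\tilde Q$ depend on $x$ through both the shift and the point of evaluation. The rough factor $e^{X(x)}$ is gone, and we can differentiate path by path.

Indeed,

$$
\tilde I=\int_0^xg(y)e^{H(y)+\alpha y}\,\mathrm dy+e^{\alpha x}\int_x^Lg(y)e^{H(y)}\,\mathrm dy,
$$

and the two summands are $\tilde I\tilde P$ and $\tilde I(1-\tilde P)$. The first has derivative $\tilde I\tilde p$, and the second has derivative $-\tilde I\tilde p+\alpha\tilde I(1-\tilde P)$. The same computation applies to $\tilde J$. We obtain

$$
\begin{aligned}
\partial_x\log\tilde I&=\alpha(1-\tilde P),&\qquad \partial_x\tilde P&=\tilde p-\alpha\tilde P(1-\tilde P),\\
\partial_x\log\tilde J&=\beta(1-\tilde Q),&\qquad \partial_x\tilde Q&=\tilde q-\beta\tilde Q(1-\tilde Q).
\end{aligned}
$$

Since $\tilde R=\mathfrak Z^{-1}e^{\mathsf v(Y(L)+\beta x)}\tilde J^{-\mathsf s}$, we also have

$$
\partial_x\log\tilde R=\beta\mathsf v-\mathsf s\beta(1-\tilde Q)=-\beta\tilde a.
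$$

The integrand in (4.5) and its derivative are continuous in $x$. They are bounded by $C\exp(C\|H\|_\infty+C\|Y\|_\infty)$, with $C$ independent of $x$. So (4.5) is $C^1$ on $[0,L]$ and may be differentiated under the expectation. We do this and then undo the shift using (4.4).

The resulting coefficients of $F_P$ and $F_Q$ are $p-\alpha P(1-P)$ and $q-\beta Q(1-Q)$. The coefficient of $F$ comes from $c+\partial_x\log\tilde R-\partial_x\log\tilde N$. It equals $\frac12+a-(1-P)$ in the first case and $1-2a-2(1-Q)$ in the second. This proves (4.2) and (4.3). ∎

*Proof of Proposition 3.1.* Let $m=\mathbf Ez$. The left side of (3.2) is

$$
\Lambda:=\langle g'',m\rangle-\mathbf E\|p\|^2.
$$

*Step 1. Moving the derivatives onto $m$.* Let $b=P+a-\frac12$, so that $b_P=1$ and $b_Q=-\mathsf s$. Using (4.2) with $F=1$ and then with $F=b$, we find that $m\in C^2([0,L])$ and

$$
m'=\mathbf E[zb],\qquad m''=\mathbf E\big[z\{b^2+p-P(1-P)-\mathsf sq-\mathsf sQ(1-Q)\}\big].
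$$

By (4.1), $b(0)=\mathsf u-\frac12$ and $b(L)=\frac12-\mathsf v$. Hence $m\in\mathcal D$, and (2.1) gives $\langle g'',m\rangle=\langle g,m''\rangle$. Since $gz=p$, the term $\mathbf E\|p\|^2$ cancels, leaving

$$
\Lambda=\mathbf E\int_0^L\big\{b^2-P(1-P)-\mathsf sQ(1-Q)\big\}\,p\,\mathrm dx-\mathsf s\,\mathbf E\langle p,q\rangle. \tag{4.6}
$$

*Step 2. The cross term.* Take $F=P$ in (4.3) and integrate over $[0,L]$. By (4.1),

$$
\mathbf E\,q(L)=\mathbf E\langle p,q\rangle+\mathbf E\int_0^LP(2Q-2a-P)\,q\,\mathrm dx. \tag{4.7}
$$

*Step 3. An exact differential.* Consider the polynomial

$$
G(P,Q)=\tfrac23P^3+(a-1)P^2+\big((a-\tfrac12)^2-\mathsf sQ(1-Q)\big)P.
$$

Recalling that $a=\mathsf u-\mathsf sQ$, we compute

$$
G_P=b^2-P(1-P)-\mathsf sQ(1-Q),\qquad G_Q=\mathsf sP(2Q-2a-P).
$$

Add $\mathsf s$ times (4.7) to (4.6). Since $P'=p$ and $Q'=q$, the result is

$$
\Lambda+\mathsf s\,\mathbf E\,q(L)=\mathbf E\int_0^L(G_PP'+G_QQ')\,\mathrm dx=G(1,1)-G(0,0).
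$$

The right side equals $\frac23-(\mathsf v+1)+(\mathsf v+\frac12)^2=\mathsf v^2-\frac1{12}$. Thus (3.2) holds with

$$
\gamma=\frac{\mathsf v^2}2-\frac1{24}-\frac{\mathsf u+\mathsf v}2\,\mathbf E\bigg[\frac{e^{Y(L)}}{\langle1,e^Y\rangle}\bigg], \tag{4.8}
$$

which does not depend on $g$. ∎

**Remark 4.2.** The value of $\gamma$ is not used in the proof, but it provides a check. For $\mathsf u+\mathsf v=0$, formula (4.8) gives $\mathsf u^2/2-1/24$, which is the known growth rate of (1.1) in that case [B, Remark 4.2].

## 5 Analysis in time: Itô's formula

The solution $S_tg$ is too rough to be inserted in (3.2). We therefore apply that identity to $K_\varepsilon S_tg$ and let $\varepsilon\downarrow0$.

*Proof of Proposition 3.2.* Write $Z_t=S_tg$. For an integer $n>\|\log g\|_\infty$, let

$$
\tau=\inf\{t\ge0:\|\log Z_t\|_\infty\ge n\}.
$$

By Proposition 2.1, $\tau\to\infty$ almost surely as $n\to\infty$. Both sides of (3.3) are continuous in time, so it suffices to prove (3.3) at time $t\wedge\tau$, for fixed $t$ and $n$.

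*Step 1. Smoothing.* Take $\varepsilon>0$ small enough that $\frac12\le K_\varepsilon1\le2$, and put

$$
Z_r^\varepsilon=K_\varepsilon Z_r\in\mathcal D\cap\mathcal C_+,\qquad \phi_\varepsilon=K_\varepsilon e^H.
$$

For $r\le\tau$, we have the pointwise bounds

$$
\tfrac12e^{-n}\le Z_r,\,Z^\varepsilon_r\le2e^n,\qquad \tfrac12e^{-\|H\|_\infty}\le e^H,\,\phi_\varepsilon\le2e^{\|H\|_\infty}, \tag{5.1}
$$

as well as $\|(Z_r^\varepsilon)''\|_\infty\le C_\varepsilon e^n$. The symmetry of $K_\varepsilon$ gives the first identity below, and differentiating it in $\varepsilon$ gives the second:

$$
\langle Z_r,\phi_\varepsilon\rangle=\langle Z^\varepsilon_r,e^H\rangle,\qquad\langle Z_r,\phi_\varepsilon''\rangle=\langle(Z^\varepsilon_r)'',e^H\rangle. \tag{5.2}
$$

*Step 2. Itô's formula.* Fix the path $H$. Pair (2.2) with $\phi_\varepsilon$, and use $K_r\phi_\varepsilon=\phi_\varepsilon+\frac12\int_0^rK_{r'}\phi_\varepsilon''\,\mathrm dr'$ together with the stochastic Fubini theorem. This gives the usual weak form

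$$
\mathrm d\langle Z_r,\phi_\varepsilon\rangle=\tfrac12\langle Z_r,\phi_\varepsilon''\rangle\,\mathrm dr+\langle Z_r\phi_\varepsilon,\mathrm dW_r\rangle.
$$

By Itô's formula and (5.2),

$$
\mathrm d\log\langle Z^\varepsilon_r,e^H\rangle=\frac12\bigg(\frac{\langle(Z_r^\varepsilon)'',e^H\rangle}{\langle Z^\varepsilon_r,e^H\rangle}-\frac{\|Z_r\phi_\varepsilon\|^2}{\langle Z^\varepsilon_r,e^H\rangle^2}\bigg)\mathrm dr+\frac{\langle Z_r\phi_\varepsilon,\mathrm dW_r\rangle}{\langle Z^\varepsilon_r,e^H\rangle}.
$$

Up to time $\tau$, all integrands are bounded by $C_{n,\varepsilon}e^{4\|H\|_\infty}$, which has all moments under $\mathbf E$. We may therefore average over $H$ by the ordinary and stochastic Fubini theorems. We then apply Proposition 3.1 to the function $Z_r^\varepsilon$, for each $r$ and each realization of $W$. This yields

$$
\begin{aligned}
\Phi(Z^\varepsilon_{t\wedge\tau})-\Phi(Z_0^\varepsilon)={}&\gamma\,(t\wedge\tau)+\frac12\int_0^{t\wedge\tau}\mathbf E\bigg[\frac{\|Z_r^\varepsilon e^H\|^2-\|Z_r\phi_\varepsilon\|^2}{\langle Z_r^\varepsilon,e^H\rangle^2}\bigg]\mathrm dr\\
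&+\int_0^{t\wedge\tau}\bigg\langle\mathbf E\bigg[\frac{Z_r\phi_\varepsilon}{\langle Z_r^\varepsilon,e^H\rangle}\bigg],\mathrm dW_r\bigg\rangle.
\end{aligned} \tag{5.3}
$$

*Step 3. Removing the smoothing.* No derivatives remain in (5.3). By (5.1), both expressions in square brackets are bounded by $C_ne^{4\|H\|_\infty}$, uniformly in $\varepsilon$ and in $r\le\tau$. As $\varepsilon\downarrow0$, we have $Z_r^\varepsilon\to Z_r$ and $\phi_\varepsilon\to e^H$ uniformly on $[0,L]$.

By dominated convergence, the $\mathrm dr$ integral tends to zero. By dominated convergence and the Itô isometry, the stochastic integral tends in $L^2$ to $\int_0^{t\wedge\tau}\langle\pi(Z_r),\mathrm dW_r\rangle$. By (3.1), the left side tends to $\Phi(Z_{t\wedge\tau})-\Phi(g)$. This proves (3.3) at time $t\wedge\tau$, as required. ∎
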